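\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\it #1.} }{\hfill Q.E.D.\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.} }{\par\medskip}
\numberwithin{equation}{section}

\title{Weak Killing Spinors in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Friedrich solved the Einstein-Dirac equation in odd dimensions by constructing weak Killing spinors (WK-spinors) on Sasakian manifolds. We remove the restriction on the dimension. Every sphere $S^n$, $n\ge3$, carries infinitely many non-homothetic metrics with WK-spinors that are not Killing spinors. Such a spinor also exists on $S^1\times N$ whenever $N$ has a real Killing spinor and $\dim N\ge3$. These metrics have non-constant scalar curvature. For constant scalar curvature we determine the possible dimensions completely: WK-spinors that are not Killing spinors exist if and only if $n$ is odd or $n=6$. The obstruction in the other dimensions is local, and in each admissible dimension there are closed examples with either sign of the scalar curvature.
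\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with the existence of weak Killing spinors. Let $(M^n,g)$, $n\ge 3$, be a connected Riemannian spin manifold with Dirac operator $D$, scalar curvature $S$ and Einstein tensor $G=\Ric-\frac S2\Id$. The Einstein-Dirac equation is the system
\[
D\psi=\lambda\psi,\qquad G=\pm\tfrac14T_\psi,\qquad\mbox{where}\quad
T_\psi(X,Y)=\mathrm{Re}\la X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi\ra .
\]
Suppose that $S$ has no zeros. Following Kim and Friedrich \cite{KF}, a non-trivial solution of
\begin{equation}\label{WK}
\nabla_X\psi=\frac{n\,dS(X)}{2(n-1)S}\,\psi+\frac{1}{2(n-1)S}\,X\cdot dS\cdot\psi+\frac{2\lambda}{(n-2)S}\,G(X)\cdot\psi
\end{equation}
is called a {\it WK-spinor} with WK-number $\lambda$. As in \cite{KF}, $\lambda$ is real and non-zero. A constant multiple of a WK-spinor solves the Einstein-Dirac equation \cite[Theorem 3.3]{KF}. A WK-spinor is a Killing spinor exactly when $g$ is Einstein. Otherwise we call it {\it proper}.

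The main existence theorem of \cite{KF} (Theorem 6.6) gives a proper WK-spinor on every simply connected Sasakian spin manifold $M^{2m+1}$, $m\ge2$, with
\begin{equation}\label{eta}
\Ric=\frac{2-m}{m-1}\,g+\frac{2m^2-m-2}{m-1}\,\eta\otimes\eta .
\end{equation}
These manifolds have odd dimension and constant positive scalar curvature. The 3-dimensional case was studied further by Friedrich \cite{Fr} and Belgun \cite{Bel}. Kim \cite{Kim} proved a local existence theorem for the Einstein-Dirac equation on warped products whose fibre has a real Killing spinor, and obtained WK-spinors when the fibre has a parallel spinor. Non-existence results for constant scalar curvature are known under additional hypotheses, such as a product structure, a parallel 1-form or harmonic curvature. See \cite[Section 4]{KF} and the recent paper of Artacho and J.~Kim \cite{AK}, and also \cite{Im} for a related equation. To our knowledge, no closed manifold of even dimension with a proper WK-spinor has been found so far.

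Our purpose is to determine the dimensions in which proper WK-spinors exist. The first main result says that closed examples exist in all of them (Theorems \ref{sphere} and \ref{circle}).
\begin{quote}\it
For every $n\ge3$ the sphere $S^n$ carries infinitely many pairwise non-homothetic metrics with $2^{[n/2]}$ independent proper WK-spinors. If $N$ has a real Killing spinor and $\dim N\ge3$, then $S^1\times N$ carries a metric with a proper WK-spinor.
\end{quote}
These metrics are warped products of the kind considered in \cite{Kim}. We show that they carry WK-spinors, and we solve the resulting differential equations globally. Their scalar curvature is not constant. The second main result shows that this is unavoidable in even dimensions other than six, and gives the exact range of dimensions for the setting of \cite[Theorem 6.6]{KF} (Theorem \ref{main}).
\begin{quote}\it
A proper WK-spinor exists on some $n$-manifold of constant scalar curvature if and only if $n$ is odd or $n=6$. In each of these dimensions there are closed examples with $S>0$ and closed examples with $S<0$.
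\end{quote}
The non-existence part (Theorem \ref{even}) needs neither completeness nor any further curvature condition. It may be compared with the exceptional role of dimension six for real Killing spinors \cite{Bar}. We use the theorem of Ammann, Moroianu and Moroianu \cite{AMM} to realize $M$ locally as a hypersurface in a manifold with a parallel spinor, and we prove that this ambient manifold has irreducible holonomy. In the last section we find the required examples among the hypersurfaces of the metrics of Calabi \cite{Cal} and Bryant-Salamon \cite{BS}.

\section{WK-spinors and hypersurfaces}

Let $M^n\to Z^{n+1}$ be an immersed hypersurface with unit normal $\nu$ and Weingarten map $A=-\bar\nabla\nu$. We put $H=\Tr A$ and
\[
\Theta(X)=-\bar R(X,\nu)\nu ,
\]
where $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ is the curvature of $Z$. Scalars are identified with multiples of $\Id$. If $Z$ is Ricci-flat, the Gauss and Codazzi equations give
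\begin{equation}\label{GC}
\Ric=HA-A^2+\Theta,\qquad (\nabla_YA)X-(\nabla_XA)Y=\bar R(X,Y)\nu .
\end{equation}
A manifold $Z$ with a non-trivial parallel spinor is Ricci-flat. In this case restriction yields, for a suitable orientation of $M$, a non-trivial solution of
\begin{equation}\label{GKS}
\nabla_X\varphi=-\tfrac12A(X)\cdot\varphi
\end{equation}
(see \cite{BGM}). For $Z=\R^{n+1}$ one obtains $2^{[n/2]}$ independent solutions. Conversely, by \cite{AMM}, a real analytic Riemannian spin manifold with a non-trivial solution of (\ref{GKS}), where $A$ is symmetric and analytic, embeds isometrically with Weingarten map $A$ into a manifold $Z^{n+1}$ with a parallel spinor.

All our examples come from the following criterion. The conformal change in it is familiar from Hijazi's inequality (compare \cite{FK}).

\begin{lemma}\label{crit}
Let $w$ be a positive function on $(M^n,g)$ and $A$ a symmetric $(1,1)$-tensor field. Suppose that $(M,w^2g)$ is isometrically immersed, with Weingarten map $w^{-1}A$, into a manifold $Z^{n+1}$ with a non-trivial parallel spinor. If
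\[
\Tr A=H\qquad\mbox{and}\qquad G=-\kappa\,w^{n-1}A
\]
with non-zero constants $H$ and $\kappa$, then $(M,g)$ has a WK-spinor with WK-number $H/2$. If $Z=\R^{n+1}$, it has $2^{[n/2]}$ independent ones.
\end{lemma}

\begin{proof}
Put $\alpha=\frac12d\log w$. Under the usual identification of the spinor bundles, the spinor derivative of $w^2g$ is $\nabla_X-X\cdot\alpha\cdot{}-\alpha(X)$, and its Clifford multiplication is $w$ times that of $g$. Equation (\ref{GKS}) for the hypersurface therefore reads
\[
\nabla_X\varphi=\alpha(X)\varphi+X\cdot\alpha\cdot\varphi-\tfrac12A(X)\cdot\varphi ,
\]
and $\psi=w^{(n-1)/2}\varphi$ satisfies
\[
\nabla_X\psi=n\alpha(X)\psi+X\cdot\alpha\cdot\psi-\tfrac12A(X)\cdot\psi .
\]
Taking the trace of $G$ gives $(n-2)S=2\kappa Hw^{n-1}$. Hence $\alpha=\frac{dS}{2(n-1)S}$ and $-\frac12A=\frac{H}{(n-2)S}G$, which is (\ref{WK}).
\end{proof}

For constant scalar curvature there is a converse.

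\begin{lemma}\label{embed}
Let $(M^n,g)$ have constant scalar curvature and a WK-spinor with WK-number $\lambda$. Put $H=2\lambda$, $\kappa=\frac{(n-2)S}{2H}$ and $A=-G/\kappa$. Then every point has a neighbourhood which is a hypersurface with Weingarten map $A$ in a manifold with a non-trivial parallel spinor. Moreover,
\[
\Tr A=H,\qquad \Theta=A^2-(H+\kappa)A+\tfrac S2 .
\]
\end{lemma}

\begin{proof}
Equation (\ref{WK}) is now (\ref{GKS}). To apply \cite{AMM} we prove analyticity by the method of \cite{DK}. After rescaling, $\psi$ solves the Einstein-Dirac equation, so that
\[
\Ric=\pm\tfrac14\Big(T_\psi-\frac{\Tr T_\psi}{n-2}\,g\Big),\qquad D^2\psi=\lambda^2\psi .
\]
Choose harmonic coordinates and trivialize the spinor bundle by the Gram-Schmidt frame. We obtain a determined quasilinear system of second order for $(g_{ij},\psi)$, analytic in all its arguments. The first equation contains no second derivatives of $\psi$. The principal symbol is thus block triangular, and its diagonal blocks are non-zero multiples of $|\xi|^2\Id$. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}, so $g$, $\psi$ and $A$ are analytic. The last two formulas follow from $\Tr G=-\frac{n-2}2S$ and (\ref{GC}).
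\end{proof}

\section{The WK-equation on warped products}

In this section and the next we put $k=n-1\ge2$. Consider the following system for four functions of a variable $\tau$:
\begin{equation}\label{ode}
\begin{aligned}
\dot f&=fp, &\qquad \dot q&=q\,\big(k\cos\theta-(k-1)p\big),\\
\dot\theta&=k(f-\sin\theta), & \dot p&=\tfrac12q\,\big((k-2)f-(k-1)\sin\theta\big).
\end{aligned}
\end{equation}
Differentiation shows that $p^2+q(f-\sin\theta)$ is a first integral. By a {\it solution} we always mean a solution of (\ref{ode}) with
\begin{equation}\label{con}
1-p^2=q(f-\sin\theta).
\end{equation}
The equation for $p$ can then be written in two further ways:
\begin{equation}\label{pdot}
\dot p=\tfrac{k-2}2(1-p^2)-\tfrac12q\sin\theta=\tfrac{k-1}2(1-p^2)-\tfrac12qf .
\end{equation}
The system is invariant under $\theta\mapsto\theta+2\pi$ and, whenever $\cos\vartheta=0$, under the reflection
\begin{equation}\label{refl}
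(\tau,f,\theta,q,p)\longmapsto(2\tau_0-\tau,\ f,\ 2\vartheta-\theta,\ q,\ -p).
\end{equation}

\begin{lemma}\label{warp}
Let $(N^k,g_N)$ have a Killing spinor with Killing number $\pm\frac12$, and let a solution with $f>0$ and $q\neq0$ be given on an interval $I$. Then the metric $g=f^2(d\tau^2+g_N)$ on $I\times N$ has scalar curvature $S=kq/f$ and a WK-spinor with WK-number $k/2$.
\end{lemma}

\begin{proof}
We have $\Ric_N=k-1$. With $dt=f\,d\tau$ the metric is $dt^2+f^2g_N$, and $df/dt=p$. The eigenvalues of $G$ on $\partial_\tau$ and on $TN$ are therefore
\[
-\frac{k(k-1)}{2f^2}(1-p^2)\qquad\mbox{and}\qquad\frac{k-1}{f^2}\Big(\dot p-\frac{k-2}2(1-p^2)\Big).
\]
By (\ref{con}) and (\ref{pdot}) this means
\begin{equation}\label{GA}
G=-\frac{k-1}2\,\frac qf\,A,\qquad\mbox{where}\quad A(\partial_\tau)=\frac{\dot\theta}f\,\partial_\tau,\quad A|_{TN}=\frac{\sin\theta}f .
\end{equation}
Here $\Tr A=k$, so $S=kq/f$. Put $w=|q/f|^{1/k}$ and $\rho=wf$. Then
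\begin{equation}\label{wdot}
\dot w=w(\cos\theta-p),\qquad\dot\rho=\rho\cos\theta .
\end{equation}
The cone $C(N)$ with metric $d\rho^2+\rho^2g_N$ has a parallel spinor \cite{Bar}, hence so does $Z=\R\times C(N)$. Choose a function $x$ with $\dot x=\rho\sin\theta$. The immersion $(\tau,y)\mapsto(x(\tau),\rho(\tau),y)$ into $Z$ induces the metric $\rho^2(d\tau^2+g_N)=w^2g$. Its principal curvatures with respect to $\nu=\cos\theta\,\partial_x-\sin\theta\,\partial_\rho$ are $\dot\theta/\rho$ and $\sin\theta/\rho$. Thus its Weingarten map is $w^{-1}A$, and Lemma \ref{crit} applies.
\end{proof}

For $N=S^k$ we need the solutions that close up smoothly at a pole.

\begin{lemma}\label{pole}
There is a family of solutions $\gamma_\mu$, defined for $r=e^\tau$ small, such that $f,\theta,q$ are analytic in $(r,\mu)$ near $\{0\}\times\R$, are odd in $r$, and satisfy
\[
f=r+O(r^3),\quad\theta=\tfrac k{k+1}\,r+O(r^3),\quad q=\mu r+O(r^3),\quad p=1+O(r^2).
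\]
For $\mu\ne0$ and $N=S^k$, the metric $g$, the positive function $w$ and the immersion into $\R^{n+1}$ of Lemma \ref{warp} extend smoothly to $r=0$. There $A=\frac k{k+1}\Id$.
\end{lemma}

\begin{proof}
Near $(f,\theta,q,p)=(0,0,0,1)$ we eliminate $p$ by (\ref{con}). This gives an odd analytic vector field in $(f,\theta,q)$ with linear part $(f,kf-k\theta,q)$ and eigenvalues $1,1,-k$. Its unstable manifold is an analytic surface, on which the linear part is the identity. By Poincar\'e's theorem the field on this surface is analytically linearizable (see \cite{IY} for both facts). So the unstable manifold has an analytic parametrization $\Phi(u,v)=(u,\frac k{k+1}u,v)+\dots$ for which all curves $\Phi(ue^\tau,ve^\tau)$ are solutions. The series $\Phi$ is determined by its linear part, because no integer $\ge2$ is an eigenvalue. Hence $\Phi$ is odd. We put $\gamma_\mu(\tau)=\Phi(e^\tau,\mu e^\tau)$.

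For $\mu\neq0$ the functions $f/r$, $w$ and $\rho/r$ are positive and analytic in $r^2$. The function $x$ is analytic in $r^2$ as well, since $r\,dx/dr=\rho\sin\theta$. With $r=|z|$, $z\in\R^n$, the metric is $(f/r)^2|dz|^2$ and the immersion is $z\mapsto(x,\frac\rho rz)$. The assertions follow.
\end{proof}

We continue each $\gamma_\mu$ to its maximal interval. Two members of the family are elementary. The solution $\gamma_0$ has $q=0$, $p=1$ and $f=e^\tau$, so $\theta\to\infty$ along it. For $\mu_0=\frac{k^2}{k+1}$ we get the round sphere:
\begin{equation}\label{round}
f=\tfrac{k+1}k\sin\theta,\quad q=k\sin\theta,\quad p=\cos\theta,\quad\dot\theta=\sin\theta,\quad0<\theta<\pi .
\end{equation}
Indeed, (\ref{round}) is a solution on the unstable manifold with $q/f=\mu_0$.

\begin{theorem}\label{open}
For every $n\ge3$ there is a complete metric of negative scalar curvature on $\R^n$ with $2^{[n/2]}$ independent proper WK-spinors.
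\end{theorem}

\begin{proof}
Take $\gamma_\mu$ with $\mu<0$, so that $q<0$. By (\ref{con}) we have $p>1$ for small $r$. This persists, since $p=1$ implies $\dot p>0$ by (\ref{pdot}). Hence $f$ increases, and $|q/f|$ decreases by (\ref{wdot}). If $t$ is the distance from the pole, (\ref{con}) gives $(df/dt)^2\le1+|\mu|f(f+1)$. So $f,\theta,q,p$ stay bounded on bounded $t$-intervals, and $t$ runs through $(0,\infty)$. The WK-spinors given by Lemma \ref{crit} are proper, because a real Killing spinor forces $S>0$.
\end{proof}

\section{Closed manifolds with WK-spinors in every dimension}

We look for solutions that pass through a fixed point of the reflection (\ref{refl}). This strategy is familiar from Einstein metrics of cohomogeneity one \cite{Boe}. We work in the region
\[
\Omega=\{f>0,\ q>0,\ |p|<1\}
\]
of the level set (\ref{con}). In $\Omega$ we have $f>\sin\theta$, so $\dot\theta>0$. The logarithmic derivatives of $f$ and $q$ are bounded in $\Omega$. A solution therefore continues to exist as long as it stays in $\Omega$, and it can leave only at $|p|=1$. There $\dot p<0$ by (\ref{pdot}). Thus {\it a solution can leave $\Omega$ in forward time only by crossing $p=-1$ transversally}.

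The main point is a lower bound for $f$ at its critical points.

\begin{lemma}\label{qf}
On every solution arc in $\Omega$ whose parameter interval has length at least one, $qf\le C_k:=(k+3)e^{2k-2}$.
\end{lemma}

\begin{proof}
By (\ref{pdot}), $qf=(k-1)(1-p^2)-2\dot p$. So the integral of $qf$ over an interval of length one is at most $k+3$. On the other hand, $|\frac d{d\tau}\log(qf)|=|k\cos\theta-(k-2)p|\le2k-2$.
\end{proof}

\begin{lemma}\label{neck}
There is a constant $c_k>0$ with the following property. Suppose that a solution arc in $\Omega$ has $p=0$ at one end and $\sin\theta=1$ at the other, and that $\theta$ varies by at most $\pi$ along it. Then $f\ge c_k$ at the first of these ends.
\end{lemma}

\begin{proof}
By the symmetries we may assume that the arc starts at $\tau=0$ with $p=0$ and $\theta(0)\ge-\frac\pi2$, and ends at $\theta=\frac\pi2$. Define $\delta\in(0,\frac\pi2)$ by $k\cos\delta=k-\frac12$. We may assume that $f_0=f(0)\le e^{-1}\sin\delta$. Then $\theta(0)<\delta$, and (\ref{con}) gives $q(0)\ge\frac12$.

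Let $L$ be the time at which $\theta=\delta$. Since $f(L)>\sin\delta$ and $\dot f\le f$, we have
\[
f_0\ge e^{-L}\sin\delta ,
\]
and in particular $L\ge1$. It remains to bound $L$ from above. Where $\theta\le-\delta$, we have $\dot\theta\ge k\sin\delta$ and $\dot q/q\ge1-k$. The time spent there is at most $\pi/(2k\sin\delta)$. Where $|\theta|\le\delta$, we have $\dot q/q\ge\frac12$. Together with Lemma \ref{qf} this gives
\[
\frac12\exp\Big(\frac L2-\frac\pi{2\sin\delta}\Big)\le q(L)\le\frac{C_k}{\sin\delta}.
\]
So $L$ is bounded in terms of $k$.
\end{proof}

\begin{lemma}\label{limit}
Let $\gamma^i:[0,\tau_i]\to\Omega$ be solutions whose initial values converge to a point of $\Omega$. Suppose that $f\ge c>0$ on all these arcs, and that $\theta=\vartheta$ and $p\ge0$ at $\tau_i$, where $c$ and $\vartheta$ are independent of $i$. Then the solution $\gamma$ with the limiting initial value reaches $\theta=\vartheta$ within $\Omega$, and $p\ge0$ there.
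\end{lemma}

\begin{proof}
We may assume that $\tau_i\to\tau_\infty\le\infty$. Let $\tau_*\le\infty$ be the time at which $\gamma$ leaves $\Omega$. If $\tau_\infty<\tau_*$, the assertion follows by continuity.

Suppose that $\tau_*$ is finite. Then $\tau_\infty=\tau_*$ would imply that the value of $p$ at $\gamma^i(\tau_i)$ tends to $-1$. Also, $\tau_\infty>\tau_*$ would imply that $\gamma^i$ crosses $p=-1$ before the time $\tau_i$ for large $i$. Both are impossible.

The remaining case is $\tau_*=\tau_\infty=\infty$. Then $\theta\le\vartheta$ and $f\ge c$ along $\gamma$ for all $\tau\ge0$. The equation for $\theta$ bounds the integrals of $f$ over intervals of length one, and $|\dot f|\le f$. So $f$ is bounded, and $q$ is bounded by Lemma \ref{qf}. Thus the $\omega$-limit set of $\gamma$ is non-empty and invariant. The monotone function $\theta$ is constant on it. Consequently $f=\sin\theta$ is a positive constant on this set, and so $p=0$ on it. This contradicts (\ref{con}).
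\end{proof}

We can now prove the existence theorems.

\begin{theorem}\label{sphere}
For every $n\ge3$ there are pairwise non-homothetic rotationally symmetric metrics $g_1,g_2,\dots$ on $S^n$ with positive non-constant scalar curvature, each of which has $2^{[n/2]}$ independent proper WK-spinors.
\end{theorem}

\begin{proof}
Fix $j\ge1$ and put $\vartheta=\frac\pi2+j\pi$. By Lemma \ref{pole} there is a time $\tau_-$ such that, for $0<\mu\le\mu_0$ and $\tau\le\tau_-$, the solution $\gamma_\mu$ lies in $\Omega$ and has $p>0$ and $0<\theta<\frac\pi2$. Let $J$ be the set of all $\mu\in(0,\mu_0]$ for which $\gamma_\mu$ reaches $\theta=\vartheta$ within $\Omega$ and has $p>0$ there. The set $J$ is open in $(0,\mu_0]$.

Along $\gamma_0$ we have $p=1$ and $\theta\to\infty$. For small $\mu>0$ the solution $\gamma_\mu$ therefore has $p>0$ until $\theta$ exceeds $\vartheta$, and so it has not left $\Omega$. Hence $J\ne\emptyset$. Put $\mu_j=\sup J$.

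For $\mu\in J$ consider the arc of $\gamma_\mu$ from $\tau_-$ to $\theta=\vartheta$. The minimum of $f$ on it is attained at $\tau_-$ or at an interior zero of $p$. Every point of $(0,\vartheta)$ is at distance at most $\pi$ from a point of $[\frac\pi2,\vartheta]$ at which the sine equals one. So Lemma \ref{neck} gives $f\ge\min\{c_k,f(\tau_-)\}$ on the arc. By Lemma \ref{limit}, $\gamma_{\mu_j}$ reaches $\theta=\vartheta$ within $\Omega$ at some time $\tau_0$, and $p(\tau_0)\ge0$. In view of (\ref{round}), this implies $\mu_j<\mu_0$. As $J$ is open, $\mu_j\notin J$, and so $p(\tau_0)=0$.

The solution $\gamma_{\mu_j}$ is therefore invariant under (\ref{refl}). It is defined on $\R$, it stays in $\Omega$, and $\theta$ increases from $0$ to $(2j+1)\pi$. The functions $f,w,\rho$ are even about $\tau_0$, and $x-x(\tau_0)$ is odd. By Lemma \ref{pole}, the metric, the function $w$ and the immersion extend over both poles. We obtain a metric $g_j$ on $S^n$ to which Lemma \ref{crit} applies with $Z=\R^{n+1}$.

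The scalar curvature $S=kw^k$ is positive. It is not constant, since (\ref{wdot}) gives $\dot w<0$ at $\theta=\pi$. So the WK-spinors are proper. Finally, by (\ref{GA}) and Lemma \ref{pole}, the Einstein tensor of $g_j$ is degenerate exactly on the $2j$ hyperspheres $\theta=\pi,2\pi,\dots,2j\pi$. Their number is invariant under homotheties.
\end{proof}

\begin{theorem}\label{circle}
Let $N^k$, $k\ge3$, be a Riemannian spin manifold with a Killing spinor whose Killing number is real and non-zero. Then $S^1\times N$ carries a warped product metric of positive non-constant scalar curvature with a proper WK-spinor.
\end{theorem}

\begin{proof}
Scale $N$ so that the Killing number is $\pm\frac12$. For $s>0$ consider the solution with initial value
\[
(f,\theta,q,p)=\big(s,\,-\tfrac\pi2,\,\tfrac1{1+s},\,0\big)\in\Omega .
\]
Let $J$ be the open set of all $s$ for which it reaches $\theta=\frac\pi2$ within $\Omega$ and has $p>0$ there. We have $\dot p>0$ wherever $f>\frac{k-1}{k-2}$. So if $s>\frac{k-1}{k-2}$, then $p$ and $f$ increase, $\dot\theta\ge k(s-1)$, and $s\in J$.

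For $s\in J$ the minimum of $f$ on the arc $|\theta|\le\frac\pi2$ is attained at a zero of $p$. By Lemma \ref{neck} it is at least $c_k$. In particular $s_*=\inf J>0$. By Lemma \ref{limit} and the openness of $J$, the solution with $s=s_*$ reaches $\theta=\frac\pi2$ within $\Omega$ with $p=0$. It is thus invariant under two reflections (\ref{refl}), with $\vartheta=\pm\frac\pi2$. Composing them, we see that $f,q,p$ are periodic and that $\theta$ increases by $2\pi$ over a period.

Now $w$ and $\rho$ are periodic, and $x$ changes by a constant $\ell$ over a period. The immersion of Lemma \ref{warp} descends to a two-sided immersion of $S^1\times N$ into $(\R/\ell\mathbb Z)\times C(N)$, where $\ell=0$ is allowed. This manifold has a spin structure with a parallel spinor, so Lemma \ref{crit} applies. The scalar curvature is not constant because $\dot w>0$ at $\theta=0$.
\end{proof}

\begin{remark}
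One may take for $N$ any closed simply connected Sasakian-Einstein manifold (see \cite{Bar}). Hence Sasakian geometry also produces closed manifolds with proper WK-spinors in every even dimension $n\ge4$.
\end{remark}

\section{A local obstruction for constant scalar curvature}

The obstruction rests on the following statement about hypersurfaces in locally reducible spaces.

\begin{theorem}\label{umb}
Let $Z^{n+1}$ be a Ricci-flat manifold with a parallel symmetric involution $P\ne\pm\Id$ of its tangent bundle. Let $M^n$ be a connected hypersurface such that $H$ is constant and
\[
\Theta=A^2-2aA+b
\]
with constants $a,b$ satisfying $b\ne0$ and $b\ne a^2$. Then $M$ is totally umbilic.
\end{theorem}

We first fix notation and prove two lemmas under these hypotheses. Decompose $P$ along $M$ as
\[
P\nu=T+h\nu,\qquad PX=FX+\la X,T\ra\nu,
\]
and put $C=h-F$ and $\hat A=A-a$. From $P^2=\Id$ we get $FT=-hT$, $|T|^2=1-h^2$ and $F^2=\Id-T\otimes T$. Hence
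\begin{equation}\label{alg}
CT=2hT,\qquad C(C-2h)=|T|^2-T\otimes T .
\end{equation}
Since $P$ is parallel,
\begin{equation}\label{der}
\nabla_XT=CAX,\quad\grad h=-2AT,\quad(\nabla_XF)X'=\la X',T\ra AX+\la AX,X'\ra T .
\end{equation}
Locally $Z$ is a product, so $\bar R(PX,X')=\bar R(X,PX')=P\bar R(X,X')$ for all vectors of $Z$. Together with Ricci-flatness this yields
\begin{gather}
\Theta T=0,\quad F\Theta=\Theta F,\quad\Tr\Theta=\Tr(F\Theta)=0,\quad\bar R(X,T)\nu=C\Theta X,\label{cur}\\
\bar R(X,FX')\nu=\bar R(FX,X')\nu+\la X,T\ra\Theta X'+\la X',T\ra\Theta X .\label{cur2}
\end{gather}
In particular $|A|^2=2aH-nb$ is constant. At each point we consider
\[
K=\ker\Theta,\qquad E=\ker\hat A=\ker\big(\Theta-(b-a^2)\big).
\]
These subspaces are orthogonal, both are invariant under $A$ and $C$, and $T\in K$. Their dimensions need not be constant. Define a vector field $\zeta$ by
\[
\la\zeta,X\ra=\Tr(C\,\nabla_XA)=-\Tr(F\,\nabla_XA).
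\]

\begin{lemma}\label{zeta}
The vector field $\zeta$ takes values in $E$, and $\zeta+2bT$ is a gradient.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal frame. For an endomorphism $L$ put $r_L(X)=\sum_i\la\bar R(X,e_i)\nu,Le_i\ra$. The Codazzi equation gives
\begin{equation}\label{rL}
\sum_i\la(\nabla_{e_i}A)Le_i,X\ra=\Tr(L\,\nabla_XA)+r_L(X).
\end{equation}
We have $r_{\Id}=0$, since $Z$ is Ricci-flat. From (\ref{cur}) and (\ref{cur2}) we get
\[
r_F=0,\qquad r_{\hat AF}(X)=r_{\hat A}(FX)+\Tr(A\Theta)\la X,T\ra .
\]
Thus $\sum(\nabla_{e_i}A)e_i=0$ and $\sum(\nabla_{e_i}A)Fe_i=-\zeta$.

Next, $\nabla_X\Theta=(\nabla_XA)\hat A+\hat A\,\nabla_XA$, and $\Tr((\nabla_XF)\Theta)=2\la\Theta T,AX\ra=0$. Differentiating $\Tr\Theta=\Tr(F\Theta)=0$ therefore gives $\Tr(\hat A\,\nabla_XA)=\Tr(\hat AF\,\nabla_XA)=0$. Now (\ref{rL}) implies
\begin{align*}
\sum_i\la(\nabla_{e_i}\Theta)e_i,X\ra&=r_{\hat A}(X),\\
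\sum_i\la(\nabla_{e_i}\Theta)Fe_i,X\ra&=r_{\hat A}(FX)+\Tr(A\Theta)\la X,T\ra-\la\hat A\zeta,X\ra .
\end{align*}
By (\ref{der}) we also have $\sum(\nabla_{e_i}F)e_i=AT+HT\in K$ and $\sum(\nabla_{e_i}F)\Theta e_i=\Tr(A\Theta)T$. Insert these four formulas into $\sum(\nabla_{e_i}(\Theta F-F\Theta))e_i=0$. All that remains is $\hat A\zeta=0$.

For the second assertion we compute
\[
\grad\Tr(FA)=2A^2T-\zeta=-2a\grad h-2bT-\zeta ,
\]
using (\ref{der}) and $\Theta T=0$.
\end{proof}

Put $B=\nabla_TA$ and $V=AT$. By the Codazzi equation, (\ref{der}) and (\ref{cur}),
\begin{equation}\label{Q}
(\nabla_XA)T=BX-C\Theta X,\qquad\nabla V=B+ACA-C\Theta .
\end{equation}
Here $\nabla V$ denotes the endomorphism $X\mapsto\nabla_XV$, which is symmetric.

\begin{lemma}\label{principal}
The vectors $T$ and $AT$ are linearly dependent at every point.
\end{lemma}

\begin{proof}
We introduce the vector fields and functions
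\[
U=(A-2a)T,\quad Y=(C-2h)V,\quad W=BT,\quad u=\la T,V\ra,\quad y=\la Y,V\ra ,
\]
and $\Delta=|T|^2|V|^2-u^2$. We must show that $\Delta=0$. The fields $T,V,U,Y$ lie in $K$, where $A(A-2a)=-b$. By (\ref{alg}),
\begin{equation}\label{small}
\begin{gathered}
AU=-bT,\qquad\la Y,T\ra=\la CY,T\ra=0,\qquad\la CY,V\ra=\Delta,\\
Y=(C-2h)U,\qquad[C,A]T=Y,\qquad[C,A]U=-AY .
\end{gathered}
\end{equation}
We shall compute $[U,\zeta](u)$ in two ways.

{\it Step 1: the gradient of $u$.} Differentiating $\Theta T=0$ gives
\[
(\nabla_XA)\hat AT+\hat A(\nabla_XA)T+\Theta CAX=0 .
\]
Take the inner product with $T$ and use (\ref{Q}). This gives $B\hat AT=0$. Putting $X=T$ in the displayed equation then gives $\hat AW=0$. With (\ref{der}) and (\ref{Q}) we conclude that
\begin{equation}\label{gradu}
W\in E,\qquad BU=-aW,\qquad\grad u=W+2ACV .
\end{equation}

{\it Step 2: derivatives of $\zeta$.} Let $X$ be a vector field orthogonal to $\zeta$. Since $\nabla(\zeta+2bT)$ is symmetric by Lemma \ref{zeta},
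\begin{equation}\label{dzeta}
\nabla_X\zeta=-(\nabla X)^*\zeta-2b[C,A]X .
\end{equation}
In particular $\nabla_T\zeta=-aC\zeta-2bY$. Moreover, $(\nabla_TC)\zeta=T(h)\zeta\in E$ by (\ref{der}). Differentiating $\hat A\zeta=0$ and $\hat AC\zeta=0$ along $T$, we obtain
\[
B\zeta=2b\hat AY,\qquad BC\zeta=2b\hat ACY .
\]
Their inner products with $T$ are
\begin{equation}\label{Wz}
\la W,\zeta\ra=2by,\qquad\la W,C\zeta\ra=2b\Delta .
\end{equation}

{\it Step 3: the first computation.} We have $\nabla U=\nabla V-2aCA$. On $E$ we have $A=a$ and $\Theta=b-a^2$, so
\[
\nabla_\zeta U=(\nabla U)^*\zeta=2b\hat AY-bC\zeta .
\]
By (\ref{dzeta}) and (\ref{small}),
\[
[U,\zeta]=-2\nabla_\zeta U+2bAY=2bC\zeta-2b(A-2a)Y .
\]
Since $E\perp K$, equations (\ref{gradu}) and (\ref{Wz}) give
\begin{equation}\label{first}
[U,\zeta](u)=2b\la C\zeta,W\ra-4b\la A(A-2a)Y,CV\ra=8b^2\Delta .
\end{equation}

{\it Step 4: the second computation.} By (\ref{gradu}) and (\ref{Wz}) we have $\zeta(u)=2by$ and $U(u)=-4bhu$. Since $\zeta(h)=0$, it follows that
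\[
\zeta(U(u))=-8b^2hy .
\]
Next we differentiate $y=-\la(F+h)V,V\ra$ along $U$. Equations (\ref{der}), (\ref{Q}) and (\ref{gradu}) give
\[
\nabla_UV=-aW-2bhV,\qquad U(h)=2b|T|^2,\qquad\la(\nabla_UF)V,V\ra=-2bu^2 .
\]
Hence $U(y)=2\la Y,\nabla_UV\ra-2b\Delta=-4bhy-2b\Delta$, and
\[
[U,\zeta](u)=2b\,U(y)+8b^2hy=-4b^2\Delta .
\]
Comparison with (\ref{first}) gives $12b^2\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{umb}]
Suppose first that $T\equiv0$. Then $CA=0$ by (\ref{der}) and $C\Theta=0$ by (\ref{cur}), so $bC=0$. This means $P=h\,\Id$, which is excluded.

So there is a connected open set on which $T\ne0$. By Lemma \ref{principal} we have $AT=k_1T$ on it. Here $k_1$ is a root of $x^2-2ax+b$ and hence is constant. Let $k_2$ be the other root, so that $k_1k_2=b\ne0$. The endomorphism $\nabla V=k_1CA$ is symmetric, so $A$ and $C$ commute. Now (\ref{Q}) becomes
\[
B=k_1CA-CA^2+C(A-k_1)(A-k_2)=-k_2\,C(A-k_1).
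\]
We have $\Tr B=T(H)=0$, and $\Tr(CB)=\la\zeta,T\ra=0$ by Lemma \ref{zeta}. With (\ref{alg}) it follows that
\[
0=\Tr\big((C-2h)B\big)=-k_2|T|^2\Tr(A-k_1).
\]
Consequently
\[
0=\Tr\Theta=|A-k_1|^2+(k_1-k_2)\Tr(A-k_1)=|A-k_1|^2 .
\]
Thus $M$ has an umbilic point. As $|A|^2-H^2/n$ is constant, all points are umbilic.
\end{proof}

\begin{theorem}\label{even}
Let $n\ge4$ be even and $n\ne6$. On an $n$-dimensional Riemannian spin manifold of constant scalar curvature, complete or not, every WK-spinor is a Killing spinor.
\end{theorem}

\begin{proof}
Suppose that there is a proper WK-spinor. Near a point at which the trace-free Ricci tensor is non-zero, embed $M$ into a simply connected manifold $Z$ as in Lemma \ref{embed}. The hypersurface is not totally umbilic, and $\Theta=A^2-2aA+b$ with $2a=H+\kappa$ and $b=S/2\ne0$. If $S<0$, then $a^2>b$. The same holds if $S>0$, because
\[
4(a^2-b)=(H-\kappa)^2+2(n-3)S .
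\]
By Theorem \ref{umb} the holonomy representation of $Z$ is irreducible. So $Z$ is Ricci-flat but not flat, and hence it is not locally symmetric. As $\dim Z$ is odd, the theorem of Berger and Simons \cite{Sim} leaves only the holonomy groups $SO(n+1)$ and, for $n=6$, $G_2$. The first is excluded by the parallel spinor. Hence $n=6$, a contradiction.
\end{proof}

\begin{remark}
The proof of irreducibility works for all $n\ge4$. The irreducible holonomy groups with a parallel spinor are $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$ \cite{Wang}. So for odd $n\ne3,7$, a manifold of constant scalar curvature with a proper WK-spinor is locally a real hypersurface in a Ricci-flat K\"ahler manifold. The Sasakian examples of \cite{KF} are of this kind.
\end{remark}

\section{Solutions with constant scalar curvature}

In this section we apply Lemma \ref{crit} with $w=1$. Note that an equation $G=-\kappa A$ with $S\neq0$ already implies $\kappa H\ne0$. Ricci tensors are computed by the formulas for Riemannian submersions with totally geodesic fibres \cite[Chapter 9]{Bes}.

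We begin with dimension six. Let $(X^4,g_X)$ be an oriented Einstein manifold with $W^+=0$ and $\Ric=3\varepsilon$, $\varepsilon=\pm1$. Let $M^6$ be its twistor space, the sphere bundle of $\Lambda^2_+X$. Denote by $g_V$ the metric of curvature one on the fibres, extended by zero on the horizontal spaces. Solutions of (\ref{GKS}) on twistor spaces are known (see \cite{BS} and \cite[Example 3.15]{ACFH}). For one fibre radius they are proper WK-spinors.

\begin{theorem}\label{six}
For $a^2=\sqrt5+2\varepsilon$ the metric $g=a^2g_V+g_X$ on $M^6$ has scalar curvature $4\varepsilon$ and a proper WK-spinor.
\end{theorem}

\begin{proof}
We recall the construction of \cite{BS}. The $SO(3)$-frame bundle of $\Lambda^2_+X$ carries the tautological forms $\omega_1=e^1\wedge e^2+e^3\wedge e^4$ and $\omega_2+i\omega_3=(e^1+ie^2)\wedge(e^3+ie^4)$. It also carries connection forms $\eta_1,\eta_2,\eta_3$ with
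\[
d\omega_1=\eta_2\wedge\omega_3-\eta_3\wedge\omega_2,\qquad d\eta_1=\eta_2\wedge\eta_3+\varepsilon\omega_1
\]
and the cyclic permutations of these equations. Here $g_V=\eta_2^2+\eta_3^2$. The forms $\omega_1$, $\omega_V=\eta_3\wedge\eta_2$ and $\Psi_++i\Psi_-=-(\eta_3+i\eta_2)\wedge(\omega_2+i\omega_3)$ descend to $M$ and satisfy
\[
d\omega_1=\Psi_+,\qquad d\omega_V=\varepsilon\Psi_+,\qquad d\Psi_-=-2\,\omega_V\wedge\omega_1-2\varepsilon\,\omega_1^2 .
\]
Let $u(y),v(y)$ be the local solution of
\[
u'=1-\varepsilon u^2/v^2,\qquad v'=\varepsilon u/v,\qquad u(0)=a,\quad v(0)=1,
\]
and put $\omega=u^2\omega_V+v^2\omega_1$. Then $dy\wedge\omega+uv^2\Psi_+$ and its Hodge dual $\frac12\omega^2-uv^2dy\wedge\Psi_-$ are closed. They define a torsion-free $G_2$-structure with metric $dy^2+u^2g_V+v^2g_X$, which therefore has a parallel spinor.

Put $t=\varepsilon a^2$. For the hypersurface $y=0$ with $\nu=-\partial_y$ we have $a^2S=2+12t-2t^2$ and the following eigenvalues:
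\[
\begin{array}{c|ccc}
 & aA & a^2\Ric & a^2G\\ \hline
\mbox{vertical} & 1-t & 1+t^2 & 2t^2-6t\\
\mbox{horizontal} & t & 3t-t^2 & -1-3t
\end{array}
\]
So $G$ is a multiple of $A$ if and only if
\[
0=2t^3-9t^2+2t+1=(2t-1)(t^2-4t-1).
\]
The root $t=\frac12$ gives the nearly K\"ahler metric. Our choice of $a$ gives the root $t=2+\varepsilon\sqrt5$. For it $a^2S=4t$, and $g$ is not Einstein. Lemma \ref{crit} completes the proof.
\end{proof}

In odd dimensions we use circle bundles. For integers $m_1\ge1$, $m_2\ge0$ and real numbers $s_1,s_2$ put
\[
m=m_1+m_2,\qquad\sigma_1=m_1s_1+m_2s_2,\qquad\sigma_2=m_1s_1^2+m_2s_2^2 .
\]

\begin{lemma}\label{bundle}
Let $c,s_1,s_2$ be non-zero real numbers with
\begin{equation}\label{cs}
2c\sigma_1=\sigma_2+2s_1s_2,\qquad(c-\sigma_1)(c-s_1-s_2)=\sigma_2-s_1s_2 .
\end{equation}
For $l=1,2$ let $(N_l,g_l,\omega_l)$ be a K\"ahler-Einstein manifold of complex dimension $m_l$ with $\Ric=2cs_l$. Then the unit circle bundle $M^{2m+1}$ of the canonical bundle of $N_1\times N_2$ carries a metric of scalar curvature $4s_1s_2$ with a WK-spinor.
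\end{lemma}

\begin{proof}
The tautological $(m,0)$-form $\Psi$ on $M$ satisfies $d\Psi=ic\,\eta\wedge\Psi$, where $c\eta$ is the connection form and $c\,d\eta$ is the Ricci form. Thus $d\eta=2s_1\omega_1+2s_2\omega_2$. Put $g=g_1+g_2+\eta^2$.

Following Calabi \cite{Cal}, let $\Pi(y)=\prod_l(1+2s_ly)^{m_l}$, and define $u(y)$ near $y=0$ by $(\Pi u^2)'=2c\Pi$ and $u(0)=1$. The forms
\[
dy\wedge\eta+\sum_l(1+2s_ly)\,\omega_l\qquad\mbox{and}\qquad\sqrt\Pi\,\big(u^{-1}dy+iu\eta\big)\wedge\Psi
\]
are closed. They define a torsion-free $SU(m+1)$-structure with metric $u^{-2}dy^2+u^2\eta^2+\sum(1+2s_ly)g_l$, which therefore has a parallel spinor. We have $u'(0)=c-\sigma_1$. For the hypersurface $y=0$ with $\nu=-\partial_y$ the eigenvalues are
\[
\begin{array}{c|cc}
 & A & \Ric\\ \hline
\mbox{vertical} & c-\sigma_1 & 2\sigma_2\\
TN_l & s_l & 2cs_l-2s_l^2
\end{array}
\]
The first equation of (\ref{cs}) gives $S=4c\sigma_1-2\sigma_2=4s_1s_2$. Put $\kappa=2(s_1+s_2-c)$. On $TN_l$ we find $G+\kappa A=-2(s_l-s_1)(s_l-s_2)=0$. In the vertical direction, $G+\kappa A=0$ is the second equation of (\ref{cs}). Lemma \ref{crit} applies.
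\end{proof}

For $m_2=0$, $m\ge 2$, $s_1=1$ and $c=s_2=\frac m{2(m-1)}$ we recover circle bundles with the Ricci tensor (\ref{eta}). A second factor makes negative scalar curvature possible.

\begin{theorem}\label{neg}
For every $m\ge2$ there is a closed $(2m+1)$-dimensional manifold of constant negative scalar curvature with a proper WK-spinor.
\end{theorem}

\begin{proof}
Let $m_1=m-1$, $m_2=1$, $s_1=1$ and $s_2=-x$. It suffices to solve (\ref{cs}) with $c,x>0$. Indeed, we may then take $N_1=\mathbb{CP}^{m-1}$ and for $N_2$ a closed hyperbolic surface, both suitably scaled. We get $S=-4x<0$, so the WK-spinor is proper.

For $m=2$ a solution is $x=1$, $c=\sqrt3$. For $m\ge3$ and $0\le x<m-1$ the first equation of (\ref{cs}) gives
\[
c=\frac{m-2+(x-1)^2}{2(m-1-x)}>0 .
\]
The second equation reads $(c-m+1+x)(c-1+x)=m-1+x+x^2$. At $x=0$ we have $c=\frac12$, and the left side $\frac{2m-3}4$ is smaller than the right side. As $x\to m-1$, the left side tends to $+\infty$ while the right side stays bounded. So there is a solution $x\in(0,m-1)$.
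\end{proof}

\begin{remark}
For $m=2$ we have $d\eta=2(\omega_1-\omega_2)$, which is twice the K\"ahler form of $\mathbb{CP}^1\times\overline{N_2}$. This example is therefore Sasakian. Its Ricci eigenvalues are $-2\pm2\sqrt3$ and $4$. Hence a Sasakian manifold with a WK-spinor need not be $\eta$-Einstein, and condition (\ref{eta}) is not necessary for a proper WK-spinor.
\end{remark}

We can now prove the second main result.

\begin{theorem}\label{main}
For $n\ge3$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $n$ is odd or $n=6$.
\item[(ii)] Some $n$-manifold of constant scalar curvature has a proper WK-spinor.
\item[(iii)] Some closed $n$-manifold of constant positive scalar curvature has a proper WK-spinor.
\item[(iv)] Some closed $n$-manifold of constant negative scalar curvature has a proper WK-spinor.
\end{itemize}
\end{theorem}

\begin{proof}
Each of (iii) and (iv) implies (ii), and (ii) implies (i) by Theorem \ref{even}. Assume (i). For $n=3$, statements (iii) and (iv) follow from the two Sasakian metrics on $S^3$ with $S=1\pm\sqrt5$ in \cite[Section 8]{KF}. For odd $n\ge5$, statement (iii) follows from \cite[Theorem 6.6]{KF}, or from Lemma \ref{bundle} with $N_1=\mathbb{CP}^m$, and (iv) is Theorem \ref{neg}. For $n=6$ apply Theorem \ref{six} to $S^4$ and to a closed oriented hyperbolic 4-manifold.
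\end{proof}

\begin{remark}
For even $n\ne6$, Theorem \ref{sphere} gives closed examples with $S>0$, and Theorem \ref{open} gives complete examples with $S<0$. We do not know whether closed examples with negative, necessarily non-constant, scalar curvature exist in these dimensions.
\end{remark}

\end{document}
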